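\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\def\le{\leqslant} \def\ge{\geqslant}
\def\bN{\mathbb N}
\def\bQ{\mathbb Q}
\def\bF{\mathbf F}
\def\cP{\mathcal P}

\title{A short proof of Pilz's conjecture for large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holdridge and Pach proved that $A\Delta(2A)\Delta\cdots\Delta(nA)$ has at least $n$ elements for every finite nonempty $A\subseteq\bN$, provided that $n\ge 2\cdot(3^{80}-321)$. We give a short proof which needs no computer and applies for all $n\ge 10^{28}$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For finite sets $A$ and $B$ of positive rationals, let $A\ast B$ consist of the numbers which equal $ab$ for an odd number of pairs $(a,b)\in A\times B$. Put $[n]=\{1,\dots,n\}$ and $a\cdot B=\{ab:b\in B\}$. Then $A\ast[n]$ is the symmetric difference of the dilates $A,2\cdot A,\dots,n\cdot A$.

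Pilz \cite{p1992} was led to ask how small this set can be by his work on near-ring codes. The expected answer, which he confirmed for $n\le 6$, is the Extended 1-2-3 Conjecture of \cite{hkp2010}.

\begin{conj}\label{conj}
If $n\in\bN$ and $A\subseteq\bN$ is finite and nonempty, then $|A\ast[n]|\ge n$.
\end{conj}

Huang, Ke and Pilz \cite{hkp2010} and Pach and Szab\'o \cite{ps2011} settled the sets $A=[k]$, and Ke and Meyer \cite{km2025} the sets with at most three elements. Recently, Holdridge and Pach \cite{hp2026} proved the conjecture for $n\le 8$ and, as their main theorem, for $n\ge 2\cdot(3^{80}-321)\approx 3\cdot 10^{38}$. The purpose of this paper is to give a simpler proof of that theorem, which also lowers the threshold.

\begin{thm}\label{main}
If $n\ge 10^{28}$ and $A\subseteq\bN$ is finite and nonempty, then
\[|A\:\Delta\:(2\cdot A)\:\Delta\cdots\Delta\:(n\cdot A)|\ge n.\]
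\end{thm}

The only result that we quote is a Chebyshev-type bound of Rosser and Schoenfeld \cite[Corollary 3]{rs1962}:
\begin{equation}\label{RS}
\pi(2x)-\pi(x)>\frac{3x}{5\log x}\qquad(x\ge 20.5).
\end{equation}
We have not optimised the threshold, and we make no claim about smaller $n$.

\subsection{Notation.}
Throughout, $\bN=\{1,2,\dots\}$, the letters $p$ and $q$ denote primes, and $\nu_p$ is the $p$-adic valuation. For real $x\ge 0$ we put $[x]=\{m\in\bN:m\le x\}$. A positive integer is $y$-smooth if none of its prime factors exceeds $y$. Given $n$, we write
\[\cP=\{p: n/2<p\le n\},\qquad t=|\cP|.\]

\section*{A further result}

As in \cite{hp2026}, let $g(n)$ be the least value of $|A\ast[n]|$ over finite nonempty $A\subseteq\bN$. Before that paper, the strongest general estimate was that of Pach and Szab\'o \cite{ps2011}, which gives $g(n)\ge n/(\log n)^{0.223}$ for large $n$.

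One obstacle to determining $g(n)$ is that $A\ast[n]$ can be small when $A$ is large. For instance, $[n]\ast[n]$ consists of just $n$ squares. The new ingredient in our proof shows that the minimum is nevertheless attained by a very small set.

\begin{thm}\label{small}
Suppose that $t>\sqrt n$. Then there is a finite nonempty $A\subseteq\bN$ with $\gcd(A)=1$ and $|A\ast[n]|=g(n)$ such that the sets $p\cdot A$, for $p\in\cP$, are pairwise disjoint subsets of $A\ast[n]$.
\end{thm}

In particular, this set satisfies $|A|\le g(n)/t\le n/t=O(\log n)$.

\subsection{Organisation and proof strategy.}

In Section \ref{algebra} we regard finite sets as Laurent polynomials over $\bF_2$, so that $g(n)$ is the least number of terms in a nonzero multiple of $[n]$.

Section \ref{reduction} contains the proof of Theorem \ref{small}. Each $p\in\cP$ cuts a shortest multiple into two parts, according to the parity of $\nu_p$. Differentiation shows that the smaller parts, each divided by its prime $p$, are congruent to one another modulo $[n]$. Minimality forces them to be equal, and their common value is the set we want.

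In Section \ref{smooth} we show that $|B\ast[x]|$ is nearly linear in $x$ when the elements of $B$ are smooth.

We prove Theorem \ref{main} in Section \ref{large}. A second use of minimality gives one inequality for each prime that divides an element of $A$. It shows first that $A$ consists of smooth numbers, and then that $A$ consists of powers of $2$, for which the conjecture is easy.

Several ideas are taken from Holdridge and Pach \cite{hp2026}: the polynomial model (their Section 2), the use of the primes in $\cP$, the decomposition into square classes together with the scarcity of squares (their Lemmas 6.2 and 6.7), the splitting of $A$ by divisibility by a prime (their Corollary 4.3), and the density $h(B)$ (their Lemma 1.6, which rests on \cite{km2025}). Differentiating a polynomial in order to bound its number of terms is a classical device, familiar from Haj\'os's lemma; see \cite{m2005} for results of this kind in positive characteristic. Section \ref{smooth} uses Legendre's sieve and Rankin's trick.

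The comparison of the smaller parts replaces the induction over subsets of $\cP$ in \cite{hp2026} and the analysis of higher $\ast$-powers that it requires. The second use of minimality removes the need for numerical lower bounds on $h$, and with them the computer searches and the explicit estimates for rough numbers.

\section{The algebraic setting}\label{algebra}

Let $R=\bF_2[X_p^{\pm1}:p\text{ prime}]$. We identify a positive rational $x$ with the monomial $\prod_p X_p^{\nu_p(x)}$, and a finite subset of $\bQ_{>0}$ with the sum of its monomials. The operations $\Delta$ and $\ast$ then become the addition and multiplication of $R$, and we also write them as $A+B$ and $AB$. Since $R$ has characteristic $2$, we have $A^2=\{a^2:a\in A\}$.

From now on, fix $n\ge2$ and let $f=[n]\in R$. Multiples and congruences are taken in $R$. Dilation preserves cardinality and can be used to clear denominators, so
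\begin{equation}\label{minimal}
|F|\ge g(n)\quad\text{for every nonzero multiple $F$ of $f$.}
\end{equation}
If $G\ne0$, then $\min G$ and $n\max G$ each arise only once as a product of an element of $G$ and an element of $[n]$. Hence $Gf$ has at least two elements.

\begin{lemma}\label{halves}
Let $F=Gf$ with $G\in R$, and let $p\in\cP$. Partition $F$ into $F_{\rm odd}$ and $F_{\rm even}$ according to the parity of $\nu_p$. Then
\[p^{-1}\cdot F_{\rm odd}\equiv p^{-1}\cdot F_{\rm even}\equiv G\pmod f.\]
\end{lemma}

\begin{proof}
Let $\partial$ be the formal derivative with respect to $X_p$. In characteristic $2$ we have $\partial F=p^{-1}\cdot F_{\rm odd}$. Also $\partial f=1$, because the only multiple of $p$ in $[n]$ is $p$ itself. Therefore
\[p^{-1}\cdot F_{\rm odd}=\partial(Gf)=G+f\,\partial G\equiv G\pmod f.\]
Finally, $F_{\rm even}=F+F_{\rm odd}\equiv F_{\rm odd}\pmod f$.
\end{proof}

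\begin{lemma}\label{squares}
If $E$ is a nonzero multiple of $f^2$, then there are a squarefree $d\in\bN$ and a nonzero multiple $F'$ of $f$ such that $\{dx^2:x\in F'\}\subseteq E$.
\end{lemma}

\begin{proof}
Let $E=Hf^2$. Each positive rational is uniquely of the form $dx^2$ with $d\in\bN$ squarefree and $x\in\bQ_{>0}$. Sorting the elements of $H$ by the value of $d$, we may write $H=\sum_d d\cdot H_d^2$ with $H_d\in R$. Then $E=\sum_d d\cdot(H_df)^2$, and the summands are pairwise disjoint sets. Take $F'=H_df$ for any $d$ whose summand is nonempty.
\end{proof}

\section{Reducing to small $A$}\label{reduction}

\begin{proof}[Proof of Theorem \ref{small}]
Among the multiples $F$ of $f$ with $F\subseteq\bN$ and $|F|=g(n)$, choose one for which $\max F$ is least, and write $F=Gf$. For $p\in\cP$, partition $F$ as in Lemma \ref{halves}. Let $F_p$ be the smaller part, taking $F_{\rm odd}$ if there is a tie, and put $A_p=p^{-1}\cdot F_p$. Then
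\[|A_p|\le g(n)/2\qquad\text{and}\qquad A_p\equiv G\pmod f.\]

Suppose that $A_p\ne A_q$ for some $p,q\in\cP$. Then $A_p+A_q$ is a nonzero multiple of $f$ with at most $g(n)$ elements. By \eqref{minimal} it has exactly $g(n)$ elements, so there was a tie at both $p$ and $q$. Thus the odd parts were chosen, and $A_p+A_q$ consists of positive integers smaller than $\max F$. This contradicts the choice of $F$.

Hence all the $A_p$ are equal to a single set $A$, which for the moment may be empty. The sets $p\cdot A=F_p$ lie in $F$. They are pairwise disjoint, since $\nu_p$ has constant parity on $p\cdot A$, and therefore has the opposite parity on $q\cdot A$ for $q\ne p$. In particular, $A\cP$ is a subset of $F$ with $t|A|$ elements.

We claim that $F=Af$. If not, then $E=F+Af=(G+A)f$ is nonzero, and it is a multiple of $f^2$ because $A\equiv G\pmod f$. Let $d$ and $F'$ be given by Lemma \ref{squares}.

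Suppose first that $A=\emptyset$, so that $\{dx^2:x\in F'\}\subseteq F$. Then $|F'|=g(n)$ by \eqref{minimal}, and $F'\subseteq\bN$ because $d$ is squarefree. As $F$ has at least two elements, $\max F'\le\sqrt{\max F}<\max F$. This again contradicts the choice of $F$.

Suppose now that $A\ne\emptyset$. We count the elements of the form $dx^2$, with $x\in\bQ_{>0}$, in
\[E=(F\setminus A\cP)+A\,([n]\setminus\cP).\]
The first summand has $g(n)-t|A|$ elements in all. For each $a\in A$, the integers $m\in[n]$ for which $am$ is of the form $dx^2$ all have the same squarefree part, so there are at most $\sqrt n$ of them. Consequently
\[|F'|\le g(n)-t|A|+\sqrt n\,|A|<g(n),\]
which contradicts \eqref{minimal}.

So $F=Af$, and in particular $A\ne\emptyset$. Dilating $A$ by a suitable rational makes it a set of integers with greatest common divisor $1$, and preserves the other required properties.
\end{proof}

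\section{The case of smooth sets}\label{smooth}

In this section we approximate $|B\ast[x]|$ by a linear function of $x$. The error is measured by
\[K(y)=\prod_{p\le y}\frac{1+p^{-1/2}}{1-p^{-1/2}}.\]

\begin{lemma}\label{linear}
Let $B$ be a finite set of $y$-smooth positive integers. Then there is a number $h(B)\ge0$ such that, for all real $x>0$,
\[\bigl|\,|B\ast[x]|-h(B)x\,\bigr|\le K(y)|B|\sqrt x.\]
\end{lemma}

\begin{proof}
For $m\in\bN$ put $c(m)=|B\ast[m]|-|B\ast[m-1]|$. We have $B\ast[m]=(B\ast[m-1])\,\Delta\,(m\cdot B)$. For $b\in B$, the representations $bm=b'm'$ with $b'\in B$ and $m'\in[m-1]$ correspond to the divisors $b'\in B$ of $bm$ with $b'>b$. Hence
\[c(m)=\sum_{b\in B}(-1)^{\#\{b'\in B\,:\ b'>b,\ b'\mid bm\}}.\]
It follows that $|c(m)|\le|B|$, and that $c(m)=c(s)$, where $s$ is the largest $y$-smooth divisor of $m$.

Let $D=\prod_{p\le y}p$, and let $\mu$ be the M\"obius function. The integers $m\le x$ with a given value of $s$ are the numbers $sr$ with $r\le x/s$ and $\gcd(r,D)=1$. Counting them by inclusion-exclusion gives
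\[|B\ast[x]|=\sum_{m\le x}c(m)=\sum_s\sum_{d\mid D}c(s)\mu(d)\left\lfloor\frac{x}{sd}\right\rfloor,\]
where $s$ runs over all $y$-smooth positive integers. Removing the floors leaves an absolutely convergent series, whose sum we call $h(B)x$. Since $0\le z-\lfloor z\rfloor\le\sqrt z$ for all $z\ge0$, the error made is at most
\[|B|\sqrt x\,\sum_s s^{-1/2}\sum_{d\mid D}d^{-1/2}=K(y)|B|\sqrt x.\]
Letting $x\to\infty$ shows that $h(B)\ge0$.
\end{proof}

The next lemma contains all the numerical work in the paper.

\begin{lemma}\label{numerics}
If $n\ge10^{28}$ and $y=4\log n$, then
\[t-1>n/y>3K(y)\sqrt n.\]
\end{lemma}

\begin{proof}
Put $L=\log n$, so that $L>64$. By \eqref{RS} we have $t>3n/(10L)>n/(4L)+1$, which is the first inequality.

Comparing derivatives shows that $\log\frac{1+u}{1-u}\le 2u/\sqrt{1-u^2}$ for $0\le u<1$. Primes greater than $3$ are congruent to $\pm1$ modulo $6$, so the $i$th of them is at least $3i+1$. Therefore
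\[\log K(y)\le\sum_{p\le y}\frac{2}{\sqrt{p-1}}\le 2+\sqrt2+\sum_{i\le y/3}\frac{2}{\sqrt{3i}}\le\frac72+\frac43\sqrt y.\]
The second inequality is equivalent to $12LK(y)<e^{L/2}$, so it follows from
\[\log(12L)+\frac72+\frac83\sqrt L<\frac L2.\]
At $L=64$ the left-hand side is less than $6.7+3.5+21.4<32$, and its ratio to $L$ is decreasing for $L\ge64$.
\end{proof}

\section{Proving the conjecture for large $n$}\label{large}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\ge10^{28}$ and $y=4\log n$. Lemma \ref{numerics} gives $t>\sqrt n$, so we may take $A$ as in Theorem \ref{small}. Since $|Af|=g(n)$, it is enough to prove that $|Af|\ge n$ for this one set.

Let $p$ be any prime that divides an element of $A$, and put
\[B=\{a\in A:p\nmid a\},\qquad C=A\setminus B.\]
Both sets are nonempty, as $\gcd(A)=1$. Partition $Bf$ into the set $U$ of its elements coprime to $p$ and the set $V$ of its multiples of $p$. A product $bm$ with $b\in B$ is divisible by $p$ exactly when $m$ is, so
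\[V=p\cdot(B\ast[n/p]).\]
Every element of $Cf$ is divisible by $p$, so $U$ is also the set of elements of $Af=Bf+Cf$ that are coprime to $p$. Hence $Cf=(Af\setminus U)+V$, and
\[g(n)\le|Cf|\le g(n)-|U|+|V|.\]
Moreover, by Theorem \ref{small}, $U$ contains the pairwise disjoint sets $q\cdot B$ for $q\in\cP\setminus\{p\}$. We conclude that
\begin{equation}\label{key}
|V|\ge|U|\ge(t-1)|B|.
\end{equation}

Trivially $|V|\le|B|n/p$, so \eqref{key} and Lemma \ref{numerics} give $p\le n/(t-1)<y$. This holds for every prime that divides an element of $A$, so all elements of $A$ are $y$-smooth.

Now suppose that one of these primes $p$ is odd. We apply Lemma \ref{linear} to the corresponding set $B$, with $x=n/p$ and with $x=n$. Using \eqref{key} and $p\ge3$, we obtain
\begin{align*}
(t-1)|B|\le 2|V|-|U|&=3\,|B\ast[n/p]|-|B\ast[n]|\\
&\le\Bigl(\frac3p-1\Bigr)h(B)n+\Bigl(\frac{3}{\sqrt p}+1\Bigr)K(y)|B|\sqrt n\\
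&\le 3K(y)|B|\sqrt n.
\end{align*}
This contradicts Lemma \ref{numerics}. Therefore $A$ consists of powers of $2$.

If $|A|=1$, then $|Af|=n$. Otherwise, let $m\in[n]$ be odd, and let $j$ be the largest integer with $2^jm\le n$. Among the products of an element of $A$ and an element of $[n]$ whose odd part is $m$, the smallest is $m\min A$ and the largest is $2^jm\max A$. These two numbers are distinct, and each has exactly one representation, so both belong to $Af$. There are $\lceil n/2\rceil$ choices for $m$, and so $|Af|\ge2\lceil n/2\rceil\ge n$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{hp2026}
P. Holdridge and P. P. Pach, \emph{On the Extended 1-2-3 Conjecture of Pilz}, arXiv preprint, July 2026.

\bibitem{hkp2010}
P.-Y. Huang, W.-F. Ke and G. F. Pilz, \emph{The cardinality of some symmetric differences}, Proc. Amer. Math. Soc. \textbf{138} (2010), 787--797.

\bibitem{km2025}
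W.-F. Ke and J. H. Meyer, \emph{On a conjecture regarding the symmetric difference of certain sets}, Bull. Aust. Math. Soc. (2025), published online October 2024.

\bibitem{m2005}
S. Mattarei, \emph{Root multiplicities and number of nonzero coefficients of a polynomial}, arXiv:math/0512239.

\bibitem{ps2011}
P. P. Pach and Cs. Szab\'o, \emph{On the minimal distance of a polynomial code}, Discrete Math. Theor. Comput. Sci. \textbf{13} (2011), no. 4, doi:10.46298/dmtcs.556.

\bibitem{p1992}
G. Pilz, \emph{On polynomial near-ring codes}, Contributions to General Algebra 8 (Linz, 1991), H\"older-Pichler-Tempsky, Vienna, 1992, 233--238.

\bibitem{rs1962}
J. B. Rosser and L. Schoenfeld, \emph{Approximate formulas for some functions of prime numbers}, Illinois J. Math. \textbf{6} (1962), 64--94.

\end{thebibliography}

\end{document}
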